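# Dynamics near the excited states of the De Gregorio equation: Morse index, threshold manifold, and limits with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the local dynamics of the De Gregorio equation near every excited state $-\sin nx$, $n\ge2$. The linearization has exactly $n-1$ unstable eigenvalues, counted with multiplicity, and all are real. The nearby data that do not escape form a Lipschitz manifold of codimension $n-1$. Every solution off this manifold transfers a fixed amplitude to the Fourier modes below $n$. Every solution on it is global and converges exponentially to a travelling wave, which has corners unless $n$ conserved slopes coincide. No computer assistance is used.

## 1. Introduction

We study real, periodic, mean-zero solutions of
$$\omega_t+u\omega_x=u_x\omega,\qquad u=-\Lambda^{-1}\omega,\qquad u_x=H\omega, \tag{1}$$
where $\Lambda$ and $H$ have symbols $|\xi|$ and $-i\operatorname{sgn}\xi$.

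### Previous results

Jia, Stewart and Šverák [JSS] proved asymptotic stability of the ground states $A\sin(x-x_0)$; see also Lei, Liu and Ren [LLR]. Numerical experiments in [JSS] suggested that the excited states are unstable. For $n=2$, Guo and Jiu [GJ] proved linear instability, failure of Lipschitz stability, and stability under a class of $\pi$-periodic perturbations.

The strongest result so far is due to Pascual-Caballo [P]. For each $n\ge2$, the linearization at $-\sin nx$ has an eigenvalue in $(0.56,0.6)$, and arbitrarily small multiples of an $H^2$ eigenfunction leave a fixed $H^1$ neighbourhood of the state. The proof is computer-assisted. It does not count the unstable eigenvalues or determine which perturbations escape.

### Setting

Equation (1) commutes with dilations of $x$. Except in Corollary C, we therefore study $-\sin x$ on $\mathbb T=\mathbb R/2\pi n\mathbb Z$, with frequencies $\xi\in\frac1n\mathbb Z$. The linearized operator is
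$$Lf=-\sin x\,(f+v)'+\cos x\,(f+v),\qquad v=-\Lambda^{-1}f .$$

Fix a smooth, even, $2\pi$-periodic function $\phi$ that is nonincreasing on $[0,\pi]$, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\pi]$. Let $X$ be the completion of $C^\infty(\mathbb T)$ in the norm
$$\|f\|_2+\|\phi f'\|_2+\|\phi^2f''\|_2,$$
and let $Y=\{f\in H^1:f'\in X\}$. Thus $H^2\subset X\subset L^2$ and $H^3\subset Y\subset H^1$.

A dot denotes the mean-zero subspace. The spaces $X_0,Y_0$ consist of the real mean-zero elements with $f(0)=0$. The last condition only removes translations: every datum $H^3$-close to $-\sin x$ has a small translate that vanishes at $0$.

### Results

**Theorem A.** *There is a function $\lambda$ on $(0,1)$ with $\lambda(\theta)=\lambda(1-\theta)$ and*
$$\tfrac{\sqrt5}{2}\sqrt{\theta(1-\theta)}<\lambda(\theta)<\tfrac32\sqrt{\theta(1-\theta)}$$
*such that the following holds. For every $n\ge2$ there is an $e^{tL}$-invariant splitting $\dot X=E_u\oplus E_c\oplus E_s$, with $E_u\oplus E_c\subset Y$, where:*

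1. *$E_u$ has a basis of $n-1$ eigenfunctions, with eigenvalues $\lambda(l/n)$, $1\le l\le n-1$;*
2. *$E_c=\ker L$ has dimension $n+1$;*
3. *$\|e^{tL}|_{E_s}\|\le Ce^{-\gamma t}$ for $t\ge0$, with some $\gamma>0$.*

Write $P_u,P_c,P_s$ for the projections. Put $Z=Y_0\cap\ker P_u$ and
$$V=\operatorname{span}_{\mathbb R}\Big(\{\sin\tfrac{lx}n:1\le l\le\tfrac n2\}\cup\{\cos\tfrac{lx}n-\cos x:1\le l<\tfrac n2\}\Big).$$
Then $\dim V=n-1$, and we will show that $Y_0=Z\oplus V$. We measure escape by the size of the low modes,
$$\mathcal E(\omega)=\max_{0<\xi<1}|\widehat\omega(\xi)|.$$
If $\|\eta\|_Y$ is small, then $\omega=-\sin x+\eta$ has exactly one zero $x_j$ within $\frac12$ of $2\pi j$. The vector of slopes
$$a(\eta)=(\omega'(x_0),\dots,\omega'(x_{n-1}))$$
is conserved by (1), as observed in [JSS].

**Theorem B.** *Let $n\ge2$. There are constants $R,\varepsilon_*,\gamma,C>0$ and a Lipschitz map $h:\{z\in Z:\|z\|_Y<R\}\to V$, with $h(z)=o(\|z\|_Y)$, such that the following holds. Let $\omega$ solve (1) with*
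$$\omega(0)=-\sin x+\eta_0,\qquad \eta_0=z+p\in Z\oplus V,\qquad \|z\|_Y,\|p\|_Y<R.$$

1. *If $p\ne h(z)$, the solution exists up to a time $t_*\le C+C\big|\log\|p-h(z)\|_Y\big|$ at which $\mathcal E(\omega(t_*))\ge\varepsilon_*$.*
2. *If $p=h(z)$, the solution is global. For every $t\ge0$, $\mathcal E(\omega(t))\le\varepsilon_*/2$, and a translate of $\omega(t)$ lies within $C\|\eta_0\|_Y$ of $-\sin x$ in $Y$. Moreover, for some $\beta_\infty\in\mathbb R$,*
$$\|\omega(\cdot,t)-\Omega_a(\cdot-c_at-\beta_\infty)\|_{L^\infty}\le Ce^{-\gamma t}.$$
*Here $\Omega_a(x-c_at)$ is a Lipschitz travelling wave, possibly of speed zero, that depends only on $a=a(\eta_0)$.*
3. *If all entries of $a$ equal $A$, then $\Omega_a=A\sin x$ and $c_a=0$. Otherwise $\Omega_a\notin C^1$. Every $a$ near $(-1,\dots,-1)$ occurs in part 2 for some trigonometric polynomial $\eta_0$.*

Since $V$ consists of trigonometric polynomials, the graph of $h$ also has codimension $n-1$ in every $H^s$, $s\ge3$, and in $C^\infty$. In each of these spaces the escaping data are open and dense near the state.

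**Corollary C.** *Consider (1) on $\mathbb R/2\pi\mathbb Z$.*

(a) *Let $n\ge2$ and $n\nmid m$. For all sufficiently small $\delta\ne0$, the solution with datum $-\sin nx+\delta\sin mx$ satisfies*
$$\max_{1\le l<n}|\widehat\omega(l,t_\delta)|\ge\varepsilon_*$$
*at a time $t_\delta=O(|\log|\delta||)$. In particular, for each $N$ it reaches a fixed $H^{-N}$ distance from the whole family $\{A\sin(nx+\beta)\}$.*

(b) *Every odd datum sufficiently $H^3$-close to $+\sin2x$ gives a global solution, which converges uniformly and exponentially to a multiple of $\sin2x$.*

Part (a) alone strengthens the nonlinear theorem of [P]: the perturbation is explicit and analytic, and the escape is orbital and holds in arbitrarily weak Sobolev norms. To our knowledge, the exact count in Theorem A and the classification in Theorem B are also new. We make no claim about the solution after it escapes.

**Methods and credit.** The splitting into frequency classes is used in [P], and continued fractions for such recurrences go back to Meshalkin and Sinai [MS]. Our count rests on a discrete analogue of Hartman's complete monotonicity results [H]. The spaces $X,Y$ follow the idea of anisotropic spaces in hyperbolic dynamics; see [FS]. The moving frame is from [JSS]. Hou, Qin and Song [HQS] combine quasi-compactness with a topological selection of data in a related blow-up problem.

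We use the standard local theory [OSW, Theorems 3.1, 3.2 and Proposition 5.1]. Equation (1) has a unique local solution for $H^1$ data. It continues as long as its $H^1$ norm stays bounded, and it stays smooth if the datum is smooth.

## 2. An energy estimate

Let $I=\{x:\operatorname{dist}(x,2\pi\mathbb Z)\le\frac12\}$. We use three elementary facts.

**(F1)** If $f\in Y$, then $\phi^jf^{(j)}\in H^1$ for $j=0,1,2$. Hence $Y\subset X$ compactly, and $\|fg\|_X\le C\|f\|_Y\|g\|_X$.

**(F2)** For smooth $\chi$, the commutator $[H,\chi]$ has a smooth kernel. Hence $H$ is bounded on $X$ and on $Y$, and $\Lambda^{-1}:X\to Y$ is bounded. For real $\chi,g$ and any $N$,
$$2\int\chi gHg=-\int g[H,\chi]g=O(\|g\|_{H^{-N}}^2).$$

**(F3)** (Ehrling's lemma.) If $K$ is a compact operator on a Hilbert space, with values in a normed space, and $|\cdot|$ is any continuous norm on its domain, then $\|Kf\|\le\delta\|f\|+C_\delta|f|$ for every $\delta>0$.

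Define
$$b_\eta(x)=\int_0^xH\eta,\qquad B(\eta,f)=fH\eta-b_\eta f'.$$
By (F1) and (F2),
$$\|B(f,g)\|_X\le C\|f\|_X\|g\|_Y. \tag{2}$$
Differentiation gives
$$(Lf)'=-\sin x\,(\partial_x^2+1)(f+v),\qquad B(\eta,f)'=fH\eta'-b_\eta f''. \tag{3}$$

Integration by parts gives
$$\|\phi f'\|_2^2\le2\|f\|_2\|\phi^2f''\|_2+C\|f\|_2^2. \tag{4}$$
We may therefore use the equivalent Hilbert norms
$$\|f\|_X^2=\int W|f|^2+\nu\int\phi^4|f''|^2,\qquad \|f\|_Y^2=\Big|\int f\Big|^2+\|f'\|_X^2 ,$$
where $W=e^{16\cos x}$ and $\nu>0$ is fixed in the next proof.

**Lemma 1.** *There are $\varepsilon_0,c,C>0$ such that, for smooth real $\eta$ with $\|\eta\|_Y\le\varepsilon_0$, smooth mean-zero $f$, and $\mathcal H\in\{X,Y\}$,*
$$\operatorname{Re}\langle Lf+B(\eta,f),f\rangle_{\mathcal H}\le-c\|f\|_{\mathcal H}^2+C\|f\|_{H^{-1}}^2 .$$

*Proof.* We may take $f$ real. Put $u=\sin x+b_\eta$ and
$$A_jf=-uf'+j\cos x\,f-\sin x\,Hf,\qquad j\in\{0,1\}.$$
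By (F1) and (F2), $\|b_\eta\|_{C^1}+\|\phi b_\eta''\|_\infty\le C\varepsilon_0$. We first prove that
$$\langle A_jf,f\rangle_X\le-c\|f\|_X^2+C\|f\|_{H^{-1}}^2. \tag{5}$$

By (F2),
$$2\int WfA_jf=\int W\big[(1+2j)\cos x-16\sin^2x+O(\varepsilon_0)\big]f^2+O(\|f\|_{H^{-1}}^2).$$
Outside $I$ we have $(1+2j)\cos x-16\sin^2x\le-\frac12$. Hence, for small $\varepsilon_0$,
$$2\int WfA_jf\le-\tfrac14\int Wf^2+C\|f\|_{L^2(I)}^2+C\|f\|_{H^{-1}}^2. \tag{6}$$

Next let $g=f''$. Then
$$(A_jf)''=-ug'-2u'g+j\cos x\,g-\sin x\,Hg+\mathcal R,\qquad \|\phi^2\mathcal R\|_2\le C(\|f\|_2+\|\phi f'\|_2).$$
The first three terms contribute
$$\int\big[(\phi^4)'u+\phi^4(2j\cos x-3u')\big]g^2$$
to $2\int\phi^4g\,(A_jf)''$. On the support of $\phi'$, $u$ has the sign of $\sin x$, so $(\phi^4)'u\le0$. On the support of $\phi$ we have $2j\cos x-3u'\le-\cos1+C\varepsilon_0\le-\frac12$. Using (F2) and (4),
$$2\int\phi^4f''(A_jf)''\le-\tfrac14\|\phi^2f''\|_2^2+C\|f\|_2^2. \tag{7}$$
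Add $\nu$ times (7) to (6), with $\nu$ small. The restriction $X\to L^2(I)$ is compact, so (F3) gives (5).

Finally, by (3),
$$Lf+B(\eta,f)=A_1f+v\cos x+fH\eta,$$
$$(Lf+B(\eta,f))'=A_0f'-(f+v)\sin x+fH\eta'.$$
The middle terms are compact operators $X\to X$ and $Y\to X$, respectively. The last terms have norm $O(\varepsilon_0)$ between the same spaces. The lemma follows from (5) and (F3). ∎

**Lemma 2.** *The operators $e^{tL}$ form a $C_0$-semigroup on $\dot X$. There is a finite-rank projection $P$ commuting with it such that $\|e^{tL}(1-P)\|_{\dot X\to\dot X}\le Ce^{-\gamma t}$. The range of $P$ lies in $\dot Y$ and is spanned by the generalized eigenvectors with $\operatorname{Re}\lambda\ge0$.*

*Proof.* The operator $L$ is a bounded perturbation of $-\sin x\,\partial_x$ on every $H^s$, $s\in\mathbb R$, and $\int Lf=0$. It therefore generates a group on the mean-zero part of each $H^s$. By Lemma 1 with $\eta=0$ and by density, it generates a $C_0$-semigroup on $\mathcal H=\dot X$ and on $\mathcal H=\dot Y$, with
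$$\|e^{L}f\|_{\mathcal H}\le e^{-c}\|f\|_{\mathcal H}+C\|f\|_{H^{-1}}.$$
Thus $e^L$ has norm less than $1$ on the finite-codimensional subspace of functions with only sufficiently high frequencies. So it is at distance less than $1$ from a finite-rank operator.

Such a semigroup is quasi-compact. By [EN, §V.3], the spectrum of its generator in $\operatorname{Re}\lambda\ge0$ consists of finitely many poles of finite algebraic multiplicity, and the semigroup decays exponentially on the kernel of the corresponding spectral projection.

Call the two projections $P^X$ and $P^Y$. Clearly $\operatorname{Ran}P^Y\subset\operatorname{Ran}P^X$. Also $\ker P^Y\subset\ker P^X$, because each kernel consists of the vectors whose orbits tend to zero. Hence $P^X=P^Y$ on the dense subspace $\dot Y$, and the finite-dimensional ranges coincide. ∎

## 3. A continued fraction

For $\xi>0$, $\xi\ne1$, put
$$q(\xi)=\frac{\xi^2}{(\xi-1)^2(\xi+1)}=\frac1{4(\xi+1)}+\frac3{4(\xi-1)}+\frac1{2(\xi-1)^2}. \tag{8}$$

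**Lemma 3.** *For $\operatorname{Re}\mu\ge0$ there is a unique function $r(\xi)=r(\xi,\mu)$ such that*
$$r(\xi)=\frac1{\mu q(\xi)+r(\xi+1)},\qquad \operatorname{Re}r>0,\qquad \lim_{k\to\infty}r(\xi+k)=1. \tag{9}$$
*It is continuous in $\mu$, holomorphic for $\operatorname{Re}\mu>0$, and positive for $\mu\ge0$. Moreover $r(\xi,0)=1$, and $r=1+O(1/\xi)$ as $\xi\to\infty$, locally uniformly in $\mu$.*

*Proof.* The maps $M_\xi(z)=1/(\mu q(\xi)+z)$ send the right half-plane into itself, so they do not increase hyperbolic distance. This gives uniqueness.

The points $z_\xi=(1+\mu q(\xi)/2)^{-1}$ tend to $1$ and satisfy $M_\xi(z_{\xi+1})=z_\xi+O(\xi^{-2})$. Hence the sequence
$$M_\xi\circ\dots\circ M_{\xi+k-1}(z_{\xi+k})$$
is hyperbolically Cauchy, locally uniformly in $\mu$. Its limit is within $O(1/\xi)$ of $z_\xi$ and has all the stated properties. ∎

The next lemma is the key to the exact count.

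**Lemma 4.** *For real $s$, the function $\xi\mapsto\operatorname{Re}r(\xi,is)$ is nondecreasing on $(1,\infty)$. For $\xi>1$ and $\operatorname{Re}\mu\ge0$ we have $|r(\xi,\mu)|\le1$.*

*Proof.* By conjugation we may assume $s>0$. Write $\Delta_tf=f-f(\cdot+t)$ for $t>0$. Call $f\ge0$ on $(0,\infty)$ completely monotone if all its iterated differences $\Delta_{t_1}\cdots\Delta_{t_m}f$ are nonnegative. This class is closed under sums, products, forward shifts, differences $\Delta_t$, and pointwise limits. By (8) it contains $q(\cdot+1)$.

Set $U_0=1$ and, for $\xi>0$, define
$$N_j(\xi)=s\sum_{m\ge0}\Delta_1(qU_j)(\xi+2m+1),\qquad U_{j+1}(\xi)=s\sum_{m\ge0}q(\xi+2m+1)\,\Delta_1N_j(\xi+2m).$$
Inductively these functions are completely monotone, and $N_j(\xi)+N_j(\xi+1)=s(qU_j)(\xi+1)$. In particular,
$$U_{j+1}(\xi)\le s^2\sum_{k\ge1}(q^2U_j)(\xi+k),\qquad\text{so}\qquad U_j(\xi)\le\frac1{j!}\Big(s^2\sum_{k\ge1}q(\xi+k)^2\Big)^j.$$
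Thus $U=\sum U_j$ and $N=\sum N_j$ converge. The function $U$ is nonincreasing, and $U\to1$, $N\to0$ at infinity. They satisfy
$$N(\xi)+N(\xi+1)=sq(\xi+1)U(\xi+1),$$
$$U(\xi)-U(\xi+2)=sq(\xi+1)\big(N(\xi)-N(\xi+1)\big).$$
These identities show that $U(\xi)U(\xi+1)-N(\xi)^2$ is $1$-periodic. It therefore equals its limit $1$.

Put $\tilde r(\xi+1)=(1-iN(\xi))/U(\xi)$. Then
$$\frac1{\tilde r(\xi+1)}=\frac{1+iN(\xi)}{U(\xi+1)}=isq(\xi+1)+\tilde r(\xi+2).$$
By uniqueness, $\tilde r=r(\cdot,is)$. So $\operatorname{Re}r(\xi+1)=1/U(\xi)$ is nondecreasing, and $|r(\xi+1)|^2=U(\xi+1)/U(\xi)\le1$.

Finally, fix $\xi>1$ and $\delta>0$. Since $\operatorname{Re}r>0$, the function $r/(1+\delta r)$ is bounded on $\operatorname{Re}\mu\ge0$. Its modulus is at most $1$ on the imaginary axis. Apply the maximum principle for bounded functions and let $\delta\to0$. ∎

For $\theta\in(0,1)$ define $\sigma=\theta(1-\theta)$ and
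$$\Phi(\mu)=\frac1{r(\theta)r(1-\theta)}=\big(\mu q(\theta)+r(1+\theta)\big)\big(\mu q(1-\theta)+r(2-\theta)\big). \tag{10}$$

**Lemma 5.** *In $\operatorname{Re}\mu\ge0$, the zeros of $\Phi-1$ are $\mu=0$ and one simple zero $\mu_\theta\in(\sqrt{5\sigma},3\sqrt\sigma)$.*

*Proof.* **The imaginary axis.** We have $\Phi(0)=1$. We claim that $\Phi(is)\notin[1,\infty)$ for real $s\ne0$.

Suppose that $s>0$ and that the two factors $F_1,F_2$ in (10) have product $t\ge1$. One of them has nonpositive imaginary part. Replacing $\theta$ by $1-\theta$ if necessary, assume it is $F_1$. Then $\operatorname{Im}r(1+\theta)<\operatorname{Im}F_1\le0$, while the real parts agree and are positive. Hence $|F_1|<|r(1+\theta)|$, and
$$\operatorname{Re}r(2-\theta)=\operatorname{Re}F_2=\frac{t\operatorname{Re}F_1}{|F_1|^2}>\operatorname{Re}\frac1{r(1+\theta)}=\operatorname{Re}r(2+\theta).$$
This contradicts Lemma 4. The case $s<0$ follows by conjugation.

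**At most one zero in the open half-plane.** Since $q(\theta)q(1-\theta)=1/(2+\sigma)$, Lemma 4 gives
$$\Phi(\mu)=\frac{\mu^2}{2+\sigma}+O(1+|\mu|).$$
For $t>1$, the zeros of $\Phi-t$ avoid the imaginary axis and are bounded locally uniformly in $t$. Their number in $\operatorname{Re}\mu>0$ is therefore independent of $t>1$. For large $t$ it is one, by Rouché's theorem on a large half-disc, comparing with $\mu^2/(2+\sigma)-t$. Letting $t\downarrow1$, Hurwitz's theorem shows that $\Phi-1$ has at most one zero there, counted with multiplicity.

**Existence.** Assume $\theta\le\frac12$ and $\mu>0$. Put
$$\alpha=\frac{(1-\theta)^2(2+\theta)}{1+\theta},\qquad \alpha^*=\frac{\theta^2(3-\theta)}{2-\theta},\qquad w=\frac1{q(1+\theta)}=\frac{\theta^2(2+\theta)}{(1+\theta)^2}.$$
One more application of (9), with $0<r\le1$ on $(1,\infty)$, gives
$$\mu\Big(\mu+\frac\alpha{\mu+w}\Big)<(2+\sigma)\Phi(\mu)<\Big(\mu+\frac\alpha\mu\Big)\Big(\mu+\frac{\alpha^*}\mu\Big).$$
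We have
$$\alpha+\alpha^*=2-2\sigma-\frac{6\sigma}{2+\sigma},\qquad \alpha\alpha^*=\frac{\sigma^2(6+\sigma)}{2+\sigma}.$$
So at $\mu^2=5\sigma$,
$$(2+\sigma)(\Phi-1)<\frac{\sigma(11\sigma-4)}{5(2+\sigma)}<0 .$$
Also $2+\sigma-\alpha=\sigma\frac{6-2\theta^2}{1-\theta^2}\le\frac{22}3\sigma$ and $\alpha w\le4\sigma^2$. So at $\mu^2=9\sigma$,
$$(2+\sigma)(\Phi-1)>9\sigma-\tfrac{22}3\sigma-\frac{\alpha w}{\mu}\ge\sigma>0 .$$
The intermediate value theorem completes the proof. ∎

We define $\lambda(\theta)=\mu_\theta/2$.

## 4. Proof of Theorem A

A function has *class* $\theta\in\{0,\frac1n,\dots,\frac{n-1}n\}$ if its frequencies lie in $\theta+\mathbb Z$. The classes are the eigenspaces of translation by $2\pi$, which commutes with $e^{tL}$ and $P$. By Lemma 2, it suffices to find the generalized eigenvectors in $\dot Y$ with $\operatorname{Re}\lambda\ge0$, one class at a time. Write $\mu=2\lambda$.

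**Step 1: the recurrence.** Suppose $\eta,f\in\dot Y$ have class $\theta$ and $(2L-\mu)\eta=f$. Let $\rho_k$, $g_k$, $y_k$ be the Fourier coefficients at $\theta+k$ of
$$\eta',\qquad f',\qquad y=-i(\partial_x^2+1)(1-\Lambda^{-1})\eta .$$
Extend $q$ as an odd function and put $q_k=q(\theta+k)$. Computing the symbol gives $\rho_k=q_ky_k$, except at the frequencies $0,\pm1$, where $y_k=0$. By (3),
$$y_{k+1}-y_{k-1}=\mu\rho_k+g_k. \tag{11}$$

Since $\eta\in Y$, the distribution $y$ is in $L^2$ on $I$. By (11), $y\sin x\in L^2(\mathbb T)$. The quotient $(1+e^{-ix})/\sin x$ is smooth away from $2\pi\mathbb Z$, so $(1+e^{-ix})y\in L^2(\mathbb T)$. Together with $(\rho_k)\in\ell^2$, this gives
$$y_k+y_{k+1}\to0,\qquad y_k=o(|k|)\qquad(|k|\to\infty). \tag{12}$$

**Step 2: eigenvectors for $0<\theta<1$.** Let $f=0$, and put $r_k=r(\theta+k)$ and $e_k=y_k+r_ky_{k-1}$ for $k\ge0$. Equations (9) and (11) give $e_k=r_ke_{k+1}$. We have $|r_k|\le1$ for $k\ge1$, and $e_k\to0$ by (12) and Lemma 3. Hence every $e_k$ vanishes.

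The reflected sequence $y_{-1-k}$ satisfies the same recurrence with $1-\theta$ in place of $\theta$. Therefore
$$y_k=-r(\theta+k)\,y_{k-1},\qquad y_{-1-k}=-r(1-\theta+k)\,y_{-k}\qquad(k\ge0). \tag{13}$$
These relations have a nonzero solution exactly when $\Phi(\mu)=1$, that is, when $\mu\in\{0,\mu_\theta\}$. The solution is unique once we set $y_0=1$. It satisfies
$$(-1)^ky_k>0,\qquad y_k=O(1),\qquad y_k+y_{k+1}=O(1/|k|). \tag{14}$$

Conversely, take this solution and set $\rho_k=q_ky_k$. Then $\rho_k=O(1/|k|)$ and $\rho_k+\rho_{k+1}=O(k^{-2})$. The corresponding $\eta$ lies in $H^1$, and in $H^2$ away from $\pi+2\pi\mathbb Z$. So $\eta\in\dot X$, and it is an eigenvector.

**Step 3: no Jordan blocks.** Keep this sequence $y$. Suppose $(2L-\mu)\tilde\eta=f$ with $\tilde\eta,f\in\dot Y$ of class $\theta$, and let $\tilde y$ be the sequence associated with $\tilde\eta$. Put
$$D_k=(-1)^k(y_k\tilde y_{k+1}-y_{k+1}\tilde y_k).$$
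By (11), $D_k-D_{k-1}=(-1)^ky_kg_k$. By (12) and (14), $D_k\to0$ as $|k|\to\infty$. Hence
$$\sum_{k\in\mathbb Z}(-1)^ky_k\,\widehat{f'}(\theta+k)=0. \tag{15}$$
A Jordan block would therefore force $\Sigma:=\sum_k(-1)^kq_ky_k^2$ to vanish.

Let $\mu=\mu_\theta$. Differentiating (9) in $\mu$ and using (13) gives
$$y_{k-1}^2\,\partial_\mu r_k+y_k^2\,\partial_\mu r_{k+1}=-q_ky_k^2\qquad(k\ge0).$$
By Cauchy's estimate, $\partial_\mu r_k\to0$. The alternating sum telescopes, so
$$\sum_{k\ge0}(-1)^kq_ky_k^2=y_{-1}y_0\,\partial_\mu\log r(\theta).$$
The negative indices give the same expression with $1-\theta$ in place of $\theta$. Thus $\Sigma=-y_{-1}y_0\Phi'(\mu_\theta)$, which is nonzero by Lemma 5.

Let $\mu=0$. Then $y_k=(-1)^k$ and $\Sigma=S(\theta)+S(1-\theta)$, where
$$S(\theta)=\sum_{k\ge0}(-1)^kq(\theta+k)<q(\theta)-q(1+\theta)+\tfrac43.$$
Here we used that $q$ decreases on $(1,\infty)$ and $q(2)=\frac43$. By (8),
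$$q(1+t)-q(1-t)=\frac3{2t}-\frac t{2(4-t^2)}>\frac43\qquad(0<t<1).$$
Applying this with $t=\theta$ and $t=1-\theta$ gives
$$\Sigma=\sum_{k\in\mathbb Z}(-1)^kq_k<0. \tag{16}$$

**Step 4: the class $\theta=0$.** The space $\mathcal K=\operatorname{span}\{e^{\pm ix}\}$ lies in $\ker L$. Suppose $(2L-\mu)\eta\in\mathcal K$. The argument of Step 2 gives $y_k=-r(k)y_{k-1}$ for $k\ge2$. Since $y_1=0$, all these $y_k$ vanish. The same holds for $k\le-2$, so $\eta\in\mathcal K$. By induction, all generalized eigenvectors of this class with $\operatorname{Re}\lambda\ge0$ lie in $\mathcal K$.

Each nonzero class thus contributes one unstable and one neutral vector, and the class $0$ contributes two neutral vectors. With $E_s=\ker P$, Theorem A follows. ∎

We record three consequences. Let $\ell f=(f'(2\pi j))_{j=0}^{n-1}$, which is continuous on $X$.

**Lemma 6.**

(a) *The map $\ell$ vanishes on $E_u\oplus E_s$ and sends $E_c$ onto $\mathbb C^n$, with kernel $\mathbb C\cos x$.*

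(b) *$\mathcal E$ is a norm on $E_u$.*

(c) *$P_u\sin\xi x\ne0$ for $\xi\in\frac1n\mathbb Z\setminus\mathbb Z$. Moreover, $P_u$ is injective on $V$ and $Y_0=Z\oplus V$.*

*Proof.* (a) By (3) and density, $\ell e^{tL}=\ell$. So $\ell$ vanishes on $E_u\oplus E_s$. For the neutral vector $\eta$ of class $\theta\ne0$, the derivative $\eta'$ is Hölder continuous near $2\pi j$, so its Fourier series converges there. Hence $\eta'(2\pi j)=e^{2\pi ij\theta}\Sigma$, with $\Sigma\ne0$ by (16). These vectors and $\ell\sin x=(1,\dots,1)$ form a basis of $\mathbb C^n$.

(b) The unstable vector of class $\theta$ has a nonzero coefficient at the frequency $\theta$.

(c) On $\ker P_u$, the operator $2L-\mu_\theta$ is invertible in $\dot Y$, since the semigroup is bounded there. Hence (15), with $\mu=\mu_\theta$, holds for every $f\in\dot Y$ of class $\theta$ with $P_uf=0$. Its weights $(-1)^ky_k$ are positive. This shows that $P_ue^{i\xi x}\ne0$ and $P_u\sin\xi x\ne0$ for $\xi\notin\mathbb Z$.

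The functions $e^{\pm ilx/n}$ with $1\le l<n/2$, and $\sin\frac x2$ when $n$ is even, lie in distinct classes. So $P_u$ is injective on $V$. It commutes with complex conjugation and has rank $n-1$, so $Y_0=Z\oplus V$. ∎

## 5. The time-$T$ map

From now on all functions are real. Let $\omega(0)=-\sin x+\eta_0$ with $\eta_0\in Y_0$. We follow the zero at the origin by setting
$$\beta'(t)=u(\beta(t),t),\qquad\beta(0)=0,\qquad\eta(x,t)=\omega(x+\beta(t),t)+\sin x.$$
Then $\eta(0,t)=0$, and
$$\eta_t=L_0\eta+B(\eta,\eta),\qquad L_0f=Lf+(\Lambda^{-1}f)(0)\cos x. \tag{17}$$
Let $\Pi f=f-f(0)\cos x$. On $Y_0$ we have $L_0=\Pi L$. Since $L\cos x=0$, the linear flow of (17) is $\Pi e^{tL}$.

**Proposition 7.** *Let $\delta>0$. For every sufficiently large $T$ there is $K\ge1$ such that the following holds for all sufficiently small $\varepsilon$. Solutions of (17) with data in $\mathcal B=\{\eta\in Y_0:\|\eta\|_Y\le\varepsilon\}$ exist on $[0,T]$ and satisfy*
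$$\|\eta(t)\|_Y\le K\|\eta_0\|_Y,\qquad\|\eta(t)-\tilde\eta(t)\|_X\le K\|\eta_0-\tilde\eta_0\|_X. \tag{18}$$
*The map $F:\eta_0\mapsto\eta(T)$ satisfies*
$$\|F\eta_0\|_Y\le\tfrac12\|\eta_0\|_Y+K\|\eta_0\|_X, \tag{19}$$
$$\|F\eta_0-F\tilde\eta_0-\Pi e^{TL}(\eta_0-\tilde\eta_0)\|_X\le\delta\|\eta_0-\tilde\eta_0\|_X. \tag{20}$$

*Proof.* Let $|f|_w$ be the $H^{-1}$ distance from $f$ to $\mathbb R\cos x$. This is a continuous norm on $X_0$. Since $L_0-L$ is bounded and has rank one, Lemma 1 and (F3) give
$$\langle L_0f+B(\eta,f),f\rangle_{\mathcal H}\le-c\|f\|_{\mathcal H}^2+C|f|_w^2 \tag{21}$$
for smooth $f\in Y_0$ and $\mathcal H\in\{X,Y\}$. For $\mathcal H=X$, this extends to all $f\in Y_0$ by density.

First take smooth data. The difference $\zeta=\eta-\tilde\eta$ satisfies
$$\zeta_t=L_0\zeta+B(\eta,\zeta)+B(\zeta,\tilde\eta).$$
Apply (21) to $\eta$ in $Y$, and apply (21) and (2) to $\zeta$ in $X$. As long as both solutions have $Y$ norm at most $\varepsilon_0$,
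$$\tfrac12\tfrac d{dt}\|\eta\|_Y^2\le-c\|\eta\|_Y^2+C\|\eta\|_X^2,\qquad\tfrac d{dt}\|\zeta\|_X^2\le C\|\zeta\|_X^2.$$
For small $\varepsilon$, these inequalities and the continuation criterion give existence on $[0,T]$ and (18). They also give (19) once $e^{-cT}\le\frac12$.

We prove (20) first in the weak norm. Writing $b_\eta\zeta'=(b_\eta\zeta)'-\zeta H\eta$, we find
$$\|B(\eta,\zeta)+B(\zeta,\tilde\eta)\|_{H^{-1}}\le C_T\varepsilon\|\zeta_0\|_X.$$
Duhamel's formula in $H^{-1}$, modulo $\cos x$, gives
$$|\zeta(t)-e^{tL}\zeta_0|_w\le C_T\varepsilon\|\zeta_0\|_X.$$

Now put $g=\Pi e^{tL}P\zeta_0$ and $f=\zeta-g$. By Lemma 2,
$$\|g(t)\|_Y\le C_T\|\zeta_0\|_X,\qquad|f(t)|_w\le(Ce^{-\gamma t}+C_T\varepsilon)\|\zeta_0\|_X.$$
The function $f$ solves
$$f_t=L_0f+B(\eta,f)+\big[B(\eta,g)+B(\zeta,\tilde\eta)\big].$$
By (2), the bracket has $X$ norm at most $C_T\varepsilon\|\zeta_0\|_X$. Hence (21) gives
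$$\tfrac d{dt}\|f\|_X^2\le-c\|f\|_X^2+(Ce^{-2\gamma t}+C_T\varepsilon^2)\|\zeta_0\|_X^2.$$
It follows that $\|f(T)\|_X\le(Ce^{-\gamma'T}+C_T\varepsilon)\|\zeta_0\|_X$, with $C$ and $\gamma'>0$ independent of $T$. Also $\|g(T)-\Pi e^{TL}\zeta_0\|_X\le Ce^{-\gamma T}\|\zeta_0\|_X$. Taking $T$ large and then $\varepsilon$ small proves (20).

For general data in $\mathcal B$, approximate in $Y$ by smooth data in $\mathcal B$. By (18), the solutions converge in $C([0,T];X)$ and stay bounded in $Y$. The limit is the $H^1$ solution, since the $L^2$ estimate for differences gives uniqueness in $L^\infty_tH^1$. The inequalities pass to the limit by weak lower semicontinuity. ∎

**The slopes.** Differentiating (1) gives $\omega_{xt}+u\omega_{xx}=u_{xx}\omega$. Zeros of $\omega$ move with the flow, so $a(\eta(t))$ is constant for smooth solutions that stay small in $Y$.

If $\|\eta\|_Y,\|\tilde\eta\|_Y\le\varepsilon_1$ with $\varepsilon_1$ small, and $\zeta=\eta-\tilde\eta$, then
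$$|a(\eta)-a(\tilde\eta)-\ell\zeta|\le C\varepsilon_1^{1/2}\|\zeta\|_X. \tag{22}$$
Indeed, both perturbations are $O(\varepsilon_1)$ in $C^2(I)$. So the zeros $x_j,\tilde x_j$ are within $C\varepsilon_1$ of $2\pi j$, and $|x_j-\tilde x_j|\le C\|\zeta\|_X$. Between these zeros, $|\tilde\omega''|\le C\varepsilon_1$. Finally, $|\zeta'(x_j)-\zeta'(2\pi j)|\le C\varepsilon_1^{1/2}\|\zeta\|_{H^2(I)}$.

In particular, $a$ is continuous for the $X$ norm, so its conservation extends to data in $Y_0$.

## 6. Proof of Theorem B

**Step 1: an invariant cone.** For a pair $(\eta,\tilde\eta)$ of small elements of $Y_0$ with difference $\zeta$, put
$$\mathsf u=\|P_u\zeta\|_X,\qquad\mathsf s=\|P_s\zeta\|_X,\qquad\mathsf c=|a(\eta)-a(\tilde\eta)|.$$
By Lemma 6(a), $\ell$ is injective on $\Pi E_c$, and $\ell\,\Pi P_c\zeta=\ell\zeta$. Since $\zeta=\Pi\zeta$,
$$\|\zeta-\Pi P_u\zeta\|_X\le C(\mathsf s+|\ell\zeta|).$$
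By Lemma 6(b), $\mathcal E$ is a norm on $\Pi E_u$. With (22), we obtain a constant $C_0=C_0(n)$ such that
$$C_0^{-1}\|\zeta\|_X\le\mathsf u+\mathsf s+\mathsf c\le C_0\|\zeta\|_X,\qquad\|\zeta\|_X\le C_0\big(\mathcal E(\zeta)+\mathsf s+\mathsf c\big). \tag{23}$$

Fix a small $\kappa\in(0,\frac12]$, depending only on $n$. By Theorem A and (20), we can choose $T$, $K$ and $\varepsilon$ so that, for every pair in $\mathcal B$, the quantities of the image pair $(F\eta,F\tilde\eta)$ satisfy
$$\mathsf u^+\ge3\mathsf u-\tfrac{\kappa^2}2(\mathsf u+\mathsf s+\mathsf c),\qquad\mathsf s^+\le\tfrac{\kappa^2}2(\mathsf u+\mathsf s+\mathsf c),\qquad\mathsf c^+=\mathsf c .$$
Call a pair *expanding* if $\mathsf u>\kappa(\mathsf s+\mathsf c)$. These inequalities give two rules.

- **(E)** If a pair is expanding, then $\mathsf u^+\ge2\mathsf u$ and $\mathsf s^+\le\kappa\mathsf u$. In particular, its image is expanding.
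- **(N)** If a pair is not expanding, then $\mathsf s^+\le\frac12(\mathsf s+\mathsf c)$.

If $(z+p,\tilde z+\tilde p)$ is not expanding, then $\|P_u(p-\tilde p)\|_X\le C_0\kappa\|\zeta\|_X$. For small $\kappa$, Lemma 6(c) yields
$$\|p-\tilde p\|_Y\le C\kappa\|z-\tilde z\|_X\le\tfrac12\|z-\tilde z\|_Y, \tag{24}$$
with $C$ independent of $\kappa$. In particular, two distinct points with the same $z$ form an expanding pair.

**Step 2: bounds along an orbit.** Write $\eta_m=F^m\eta_0$ and $\varepsilon'=\varepsilon/(4K)$. Suppose $\|\eta_0\|_Y\le\varepsilon/2$ and $\|\eta_i\|_X\le\varepsilon'$ for $i<m$. By (19) and induction,
$$\|\eta_m\|_Y\le\|\eta_0\|_Y+2K\max_{i<m}\|\eta_i\|_X\le\varepsilon. \tag{25}$$
So the orbit stays in $\mathcal B$ up to and including the first step at which its $X$ norm exceeds $\varepsilon'$.

Suppose also that $(\eta_m,0)$ is not expanding. By (E), no earlier pair $(\eta_i,0)$ is expanding. By (N), $\mathsf s_i\le\mathsf s_0+\mathsf c$, and therefore
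$$\|\eta_i\|_X\le C\|\eta_0\|_X\qquad(i\le m). \tag{26}$$
From now on $R$ is small compared with all the constants chosen so far.

**Step 3: construction of $h$.** Fix $z\in Z$ with $\|z\|_Y<R$, and fix $m\ge1$. Let
$$O=\{(\tau,p)\in(-2,2)\times V:\ \|p\|_Y<R,\ \ \|F^i(\tau z+p)\|_X<\varepsilon'\text{ for }0\le i\le m\}.$$
By (18) and (25), this set is well defined and open. The map
$$G:O\to\mathbb R\times E_u,\qquad G(\tau,p)=\big(\tau,\,P_uF^m(\tau z+p)\big),$$
is continuous, and it is injective by (24) and (E). Both spaces have real dimension $n$. By invariance of domain, $G(O)$ is open.

Thus $J=\{\tau\in[0,1]:(\tau,0)\in G(O)\}$ is open in $[0,1]$, and it contains $0$. If $G(\tau,p)=(\tau,0)$ with $\tau\in[0,1]$, then $(F^m(\tau z+p),0)$ is not expanding. By (24) and (26),
$$\|p\|_Y\le R/2,\qquad\|F^i(\tau z+p)\|_X\le CR\le\varepsilon'/2\quad(i\le m).$$
These bounds pass to limits, so $J$ is also closed. Hence $1\in J$.

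Let $p_m$ be the point obtained for $\tau=1$, and let $h(z)$ be a limit point of $(p_m)$. The same bounds show that all iterates of $z+h(z)$ lie in $\mathcal B$. Call a point with this property *trapped*.

By (E), a pair of trapped points is never expanding. Hence (24) shows that $h(z)$ is the only $p$ for which $z+p$ is trapped, and that $h$ is Lipschitz with $h(0)=0$. By (18), (25) and (26), the solution with $\eta_0=z+h(z)$ is global and satisfies
$$\sup_{t\ge0}\|\eta(t)\|_Y\le C\|\eta_0\|_Y. \tag{27}$$

Now repeat Step 1 with a smaller $\kappa$ and the corresponding $T$ and $\varepsilon$. By (27), the points $z+h(z)$ with $z$ small enough are trapped for the new map as well. Hence (24) shows that
$$\text{the Lipschitz constant of }h\text{ on }\{\|z\|_Y<R'\}\text{ tends to }0\text{ as }R'\to0. \tag{28}$$

**Step 4: escape.** Let $\eta_0=z+p$ with $p\ne h(z)$. The pair $(\eta_0,z+h(z))$ is expanding. Its quantity $\mathsf u$ is initially at least $c\|p-h(z)\|_Y$, and it doubles at each step while the orbit stays in $\mathcal B$. By (25), there is a first $m\ge1$ with $\|\eta_m\|_X>\varepsilon'$. For this $m$,
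$$\eta_m\in\mathcal B,\qquad m\le C+C\big|\log\|p-h(z)\|_Y\big|.$$

The pair $(\eta_{m-1},0)$ must be expanding. Otherwise (18) and (26) would give $\|\eta_m\|_X\le CKR<\varepsilon'$. So for the pair $(\eta_m,0)$, rule (E) and conservation of $a$ give
$$\mathsf s\le\kappa\mathsf u\le C_0\kappa\|\eta_m\|_X,\qquad\mathsf c\le CR .$$
For small $\kappa$ and $R$, the last inequality in (23) yields
$$\mathcal E(\eta_m)\ge\frac{\|\eta_m\|_X}{2C_0}\ge\frac{\varepsilon'}{2C_0}=:\varepsilon_*. \tag{29}$$
Since $\mathcal E(\omega(t))=\mathcal E(\eta(t))$, part 1 holds with $t_*=mT$.

**Step 5: convergence.** Let $\eta_0=z+h(z)$. For small $R$, (27) shows that $\mathcal E(\omega(t))\le\varepsilon_*/2$ and that every $\eta(t)$ is trapped.

Consider two trapped points with the same slopes. Then $\mathsf c=0$ and no iterate of the pair is expanding. By (N) and (23),
$$\|F^m\eta-F^m\tilde\eta\|_X\le C2^{-m}\|\eta-\tilde\eta\|_X. \tag{30}$$
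Apply this to $\eta_0$ and $\eta(t)$, for $0\le t\le T$. It follows that $\eta(t)$ converges exponentially in $X$ to some $\eta_\infty$ with $\|\eta_\infty\|_Y\le C\|\eta_0\|_Y$. By (18), $\eta_\infty$ is a stationary solution of (17). By (30), it is the only stationary point in $\mathcal B$ with slopes $a=a(\eta_0)$.

Put $\Omega_a=-\sin x+\eta_\infty$ and $c_a=-(\Lambda^{-1}\eta_\infty)(0)$. Then $\Omega_a(x-c_at)$ solves (1). Since $\beta'(t)=-(\Lambda^{-1}\eta(t))(0)$, we have
$$\beta(t)=c_at+\beta_\infty+O(e^{-\gamma t}).$$
The inequality $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^1}$ now gives the convergence in part 2, after decreasing $\gamma$.

**Step 6: the limits.** The velocity $u_\infty=\sin x+b_{\eta_\infty}$ is $C^1$-close to $\sin x$, so it has exactly $2n$ zeros, all simple. Stationarity reads
$$u_\infty\Omega_a'=u_\infty'\Omega_a .$$
Hence $\Omega_a/u_\infty$ is constant between consecutive zeros, and $\Omega_a$ is Lipschitz.

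If $\Omega_a\in C^1$, these constants all equal one number $k$. Then $\Omega_a'=kH\Omega_a$, so all frequencies of $\Omega_a$ have the same modulus. Since $\Omega_a$ is close to $-\sin x$ and vanishes at $0$, it equals $A\sin x$, and all the slopes coincide. Conversely, suppose all slopes equal $A$. Then $(1+A)\sin x$ is a stationary point in $\mathcal B$ with the same slopes. By uniqueness, $\Omega_a=A\sin x$ and $c_a=0$.

Finally, $\ell(Z)=\mathbb R^n$ by Lemma 6(a). Trigonometric polynomials are dense in $Z$, because the projection onto $Z$ along $V$ preserves them. Choose an $n$-dimensional space $Z_1\subset Z$ of trigonometric polynomials on which $\ell$ is invertible. By (22) and (28), the map
$$Z_1\ni z\mapsto a(z+h(z))-a(0)-\ell z$$
has arbitrarily small Lipschitz constant near $0$. By the contraction principle, $z\mapsto a(z+h(z))$ covers a neighbourhood of $a(0)=(-1,\dots,-1)$. Each $z+h(z)$ is a trigonometric polynomial. This proves part 3. ∎

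## 7. Proof of Corollary C

(a) After rescaling, the perturbation is $\delta\sin(mx/n)=\delta z+\delta p$, where $p\ne0$ by Lemma 6(c). By (28), $\|\delta p-h(\delta z)\|_Y\ge c|\delta|$ for small $\delta$. Part 1 of Theorem B applies.

(b) Take $n=2$, rescale, and translate a zero of negative slope to the origin. The datum becomes $-\sin x+\eta_0$, with $\eta_0\in Y_0$ small, and it is odd about a point near $\pi$.

Put $\mathcal E'(f)=\big|\int f\sin\frac x2\big|$. For the unstable eigenvector, this is a nonzero multiple of
$$\rho_0+\rho_{-1}=q(\tfrac12)(y_0-y_{-1}),$$
which is positive by (14). So $\mathcal E'$ is a continuous seminorm on $X$ and a norm on $\Pi E_u$. These are the only properties of $\mathcal E$ used to derive (29). Running Section 6 with $\mathcal E'$, we see that escape would imply $\mathcal E'(\eta_m)\ge c\|\eta_m\|_X>0$, with $c$ independent of $\varepsilon$.

On the other hand, by uniqueness, $-\sin x+\eta(t)$ stays odd about a continuously moving point $x_*(t)$. It vanishes at that point, so $|x_*(t)-\pi|\le CK\varepsilon$ up to the escape time. Oddness gives
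$$\int\eta\,\cos\tfrac{x-x_*}2\,dx=0,$$
and hence $\mathcal E'(\eta_m)\le CK\varepsilon\|\eta_m\|_X$. For small $\varepsilon$ this is a contradiction. So part 2 of Theorem B applies.

The reflection exchanges the two zeros of negative slope, so their slopes agree. By part 3, the limit is a pure sine. In the original variables it is odd, and hence a multiple of $\sin2x$. ∎
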